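\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{nthm}{Theorem}[section]
\newtheorem{nlemma}[nthm]{Lemma}
\newtheorem{nprop}[nthm]{Proposition}
\newtheorem{assumptions}[nthm]{Assumptions}
\newtheorem{defi}[nthm]{Definition}
\newtheorem{remark}[nthm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
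\newcommand{\bfe}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Open Gromov-Witten potentials from the Fukaya category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use relative cyclic homology to attach Morita invariant potentials to deformations of an $A_\infty$-category with marked objects. The main tool is a rigidity theorem for a class of TE-structures. Assume Hugtenburg's conjecture on the relative cyclic open-closed map, with bulk-deformations, and assume that the Fukaya category is non-degenerate. We then show that for a K\"ahler manifold with nef canonical class these potentials are the open Gromov-Witten potentials of Solomon-Tukachinsky. For a Lagrangian rational homology sphere, null-homologous or not, it follows that the undeformed Fukaya category determines all genus $0$ open Gromov-Witten invariants. The earlier conditional result concerned invariants with one interior marked point, for a null-homologous Lagrangian in a Calabi-Yau variety. We also show that the statement is false for $\RR P^3\subset\CC P^3$, and identify an additional datum which makes it true for every K\"ahler manifold.
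\end{abstract}

\tableofcontents

\section{Introduction}
Kontsevich proposed that homological mirror symmetry should explain the enumerative predictions of mirror symmetry. For this to work, the curve counts of a symplectic manifold $X$ must be computable from its Fukaya category $Fuk(X)$. For closed genus $0$ invariants of Calabi-Yau manifolds this is the subject of work of Ganatra-Perutz-Sheridan \cite{GPS} and Ganatra-Sheridan \cite{GS}. The cyclic open-closed map identifies negative cyclic homology with quantum cohomology, the monodromy weight filtration splits the Hodge filtration, and a versal deformation of the category recovers big quantum cohomology.

The open version of these predictions began with the real quintic \cite{MW,PSW}. Solomon-Tukachinsky \cite{ST2,ST3} define genus $0$ open Gromov-Witten invariants of a Lagrangian $L$ with a bounding cochain, as the coefficients of a \emph{relative potential} $\Psi$. Hirschi-Hugtenburg \cite{HH} have removed the regularity assumptions from this construction.

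Hugtenburg \cite{Hug2} introduced the categorical counterpart, the relative cyclic homology $HC^-_*(Fuk(X),L)$. He conjectured that a relative cyclic open-closed map compares it with relative quantum homology and respects connections \cite[Conjecture 1.8]{Hug2}. This is known for the subcategory with the single object $L$, see \cite[Theorem 1.9]{Hug2} and \cite{HH}, and is open for the whole category. Assuming the conjecture, he proved the following \cite[Theorem 1.10]{Hug2}. If $X$ is Calabi-Yau and $L$ is null-homologous with zero Maslov class, then the Fukaya category determines the invariants with one interior and no boundary marked points. Haney \cite{Han} has a related conditional result for Calabi-Yau threefolds. How to obtain open invariants from relative cyclic homology in general is left as a question in \cite{Hug2}. We answer it here for K\"ahler manifolds.

Let $\Lambda$ be the Novikov field over $\CC$, with variable $q$ and real exponents. Let $\Lambda_0\subset\Lambda$ be the series with non-negative exponents, and set $\vartheta=q\partial_q$. A \emph{TE-structure} will be a free $\Lambda[[u]]$-module of finite rank with a flat connection in the directions $\vartheta$ and $\partial_u$, with poles of order at most $1$ and $2$ respectively.

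\begin{defi}\label{def:frame}
A \emph{frame} of a TE-structure $\E$ is a $\ZZ$-graded complex subspace $V\subset\E$ with $\E=V\otimes\Lambda[[u]]$ and the following properties.
\begin{enumerate}
\item There are $A,K\in\End(V)\otimes\Lambda_0$ such that
\begin{equation}\label{eq:frame}
\nabla_\vartheta=\vartheta+u^{-1}A,\qquad u\nabla_{\partial_u}=u\partial_u+\tfrac12\deg+u^{-1}K.
\end{equation}
\item The constant terms $N=A|_{q=0}$ and $K|_{q=0}$ have degree $2$.
\item The map $N^k:V^{-k}\to V^k$ is injective for $k=1$ and bijective for $k\geq2$.
\end{enumerate}
The frame is \emph{triangular} if $A$ is strictly triangular in some $\CC$-basis of $V$. Its \emph{bounded sections} are the elements of $\bigcup_{C>0}q^{-C}V\otimes\Lambda_0[[u]]$.
\end{defi}

A \emph{pointed category} $(\MC,\LL)$ is an $A_\infty$-category over $\Lambda$ with a tuple of objects $\LL=(L_1,\dots,L_r)$. A \emph{deformation} of it is a curved deformation of $\MC$, over a ring $S=\Lambda[[t_1,\dots,t_p]]$, in which the curvature of each $L_i$ is a multiple of the unit. Precise definitions are in Section \ref{sec:cyclic}. Our first result is algebraic and unconditional.

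\begin{nthm}\label{thm:algebra}
Let $(\MC,\LL)$ be a pointed category such that $HC^-_*(\MC,\LL)$ is free of finite rank, and let $\E$ be the dual TE-structure.
\begin{enumerate}
\item $\E$ has at most one triangular frame. An arbitrary frame is determined by its bounded sections.
\item Fix a frame $V$ and a homogeneous vector $\one\in V$. Every deformation $\al$ over $S$ has canonical potentials
\[
\N_\al\in\End(V)\otimes S,\qquad \tau_\al,\Psi_\al\in V\otimes S.
\]
The partial derivatives of $\N_\al$ supercommute.
\item The potentials are compatible with gauge equivalence, base change and Morita equivalence of pointed categories.
\end{enumerate}
\end{nthm}

The commutation relation in (2) is the form which the open WDVV equations take in \cite{ST3}.

Now let $(X,\omega)$ be a closed connected K\"ahler manifold of complex dimension $n\geq1$, and let $\LL$ be a tuple of Lagrangian branes. Write $V(X,\LL)$ for the cohomology of the cone of the integration map $A^*(X)\to\CC^r[-n]$. It carries the relative quantum connection, recalled in Section \ref{sec:setup}. The comparison with geometry needs the following.

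\begin{assumptions}\label{ass}
The $\q$-operations of the $L_i$ extend to a pointed category $(Fuk(X),\LL)$, and every bounding pair $(\ga,b)$ over a ring $S$ defines a deformation $\al(\ga,b)$ of it. Moreover:
\begin{enumerate}
\item For every bounding pair there is a relative cyclic open-closed map
\[
\OC^-_\LL:HC^-_*(\al(\ga,b))\to V(X,\LL)^\vee\otimes S[[u]]
\]
which respects the connections along $S$. At $t=0$ it is a morphism of TE-structures, independent of the pair. Together with $\OC^-$ and the identity of $\Lambda[[u]]^r$, this morphism forms a map of long exact sequences.
\item At $t=0$, the maps $\OC^-$ and $\CO:H^*(X;\Lambda)\to HH^*(Fuk(X))$ are isomorphisms.
\end{enumerate}
\end{assumptions}

Part (1) is \cite[Conjecture 1.8]{Hug2}, stated for tuples and with the bulk-deformations that appear in its local version. Part (2) is non-degeneracy, which is used implicitly in \cite{Hug2}; see \cite{GS} for a criterion and for examples. \textbf{We do not prove Assumptions \ref{ass}.} Like \cite[Theorem 1.10]{Hug2}, our positive results about Fukaya categories are conditional.

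The functional $\langle1,\OC(-)\rangle$ on $HH_*(Fuk(X))$ is called the \emph{Calabi-Yau structure}. It exists whether or not $c_1(X)=0$.

\begin{nthm}\label{thm:main}
Suppose that the canonical class of $X$ is nef, that the branes $L_i$ have curvature zero, and that Assumptions \ref{ass} hold. Then $V(X,\LL)$ is the unique triangular frame of $HC^-_*(Fuk(X),\LL)^\vee$. Let $\one$ be the vector of lowest degree which lifts the Calabi-Yau structure. For every bounding pair,
\[
\N_{\al(\ga,b)}=\N(\ga,b),\qquad\Psi_{\al(\ga,b)}=\Psi(\ga,b),
\]
where the right hand sides are the tensor potential and the relative potential of Solomon-Tukachinsky.
\end{nthm}

There is no hypothesis on the topology, the homology classes or the Maslov classes of the $L_i$. In general the open invariants are defined only after choosing a family of bounding cochains, and Theorem \ref{thm:main} treats every choice. For homology spheres there is a canonical, point-like, choice, and the undeformed category suffices.

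\begin{nthm}\label{thm:spheres}
Let $n\geq2$, and let $L$ be a rational homology sphere with its point-like bounding cochain. If $[L]=0\in H_n(X;\RR)$, put $\LL=(L)$. Otherwise let $\LL=(L^\chi)_\chi$ consist of $L$ with each of its rank one local systems $\chi:H_1(L;\ZZ)\to\CC^*$. Under the hypotheses of Theorem \ref{thm:main}, the Morita equivalence class of $(Fuk(X),\LL)$ with its Calabi-Yau structure determines every genus $0$ invariant
\[
\overline{OGW}_{\beta,k}(\eta_1,\dots,\eta_l),\qquad k,l\geq0,
\]
which is defined in \cite{ST3,HH}. Here we sum over classes $\beta$ which differ by torsion.
\end{nthm}

The proof is a recipe which can be applied to any equivalent pointed category, for example a mirror. It produces the vector space of inputs $\eta_j$ along with the invariants.

\begin{remark}
Suppose that the Maslov class vanishes and the $\eta_j$ have even positive degree. The degree axiom then requires $k=0$ and $\sum_j(|\eta_j|-2)=n-3$. The result of \cite{Hug2} covers $l=1$, with all $\beta$ of the same area summed together. From $n=7$ on, the degree axiom allows invariants which the divisor axiom does not reduce to $l=1$. The pair $(L^+,L^-)$ for the real quintic is the simplest instance of the tuple used when $[L]\neq0$.
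\end{remark}

\begin{remark}
If Assumption \ref{ass}(1) is known only without bulk-deformations, Theorem \ref{thm:main} still holds at $t=0$. This already extends \cite[Theorem 1.10]{Hug2} to nef canonical class and arbitrary Maslov class. The Calabi-Yau structure serves only to fix one scalar in $\CC^*$.
\end{remark}

One might hope to remove the condition on the canonical class. This is not possible without further data.

\begin{nthm}\label{thm:fano}
\begin{enumerate}
\item Let $L^\pm$ be $\RR P^3\subset\CC P^3$ with its two local systems. The identity functor is an equivalence from $(Fuk(\CC P^3),L^+)$ to $(Fuk(\CC P^3),L^-)$, but the open Gromov-Witten invariants of $L^+$ and $L^-$ differ.
\item Let $X$ be any K\"ahler manifold and let the $L_i$ have any curvatures. Under Assumptions \ref{ass}, the potentials and invariants in Theorems \ref{thm:main} and \ref{thm:spheres} are determined by the same categorical data, together with the submodule of $HC^-_*(Fuk(X),\LL)^\vee$ formed by the bounded sections of $V(X,\LL)$.
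\end{enumerate}
\end{nthm}

Several ideas below have closed counterparts. The use of a versal deformation, a splitting and flat coordinates goes back to Barannikov \cite{Bar}, and is carried out for the Fukaya category of a Calabi-Yau manifold in \cite{GS}. The uniqueness of the splitting under hard Lefschetz in that case is due to Deligne \cite{Del} and is used in \cite{GPS}. Extension results for frames, like Proposition \ref{prop:extend}, are standard \cite{Bar,HYZZ}. The nilpotence of quantum multiplication for nef canonical class is exploited in \cite{KKPY}. What we add is a rigidity theorem which applies to relative TE-structures with no $\ZZ$-grading, and the passage through deformations of the pair $(\MC,\LL)$.

\subsection{Outline}
Section \ref{sec:cyclic} studies relative cyclic homology in families. Section \ref{sec:frames} proves the rigidity theorem and Theorem \ref{thm:algebra}. Section \ref{sec:setup} recalls the relative quantum TE-structure and shows that it has a frame. The remaining theorems are proved in Section \ref{sec:ogw}.

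\section{Relative cyclic homology}\label{sec:cyclic}
Our $A_\infty$-categories are small, strictly unital, $\ZZ/2$-graded and $\Lambda$-linear. We allow direct sums $\MC=\bigoplus_{w\in\Lambda}\MC_w$, where all objects of $\MC_w$ have curvature $w\cdot\bfe$. This curvature does not affect the normalised Hochschild complexes. A pointed category is such a $\MC$ together with distinct objects $L_1,\dots,L_r$ whose units are non-zero as cochains. The $L_i$ may be zero objects.

The variables of $S=\Lambda[[t_1,\dots,t_p]]$ may have either parity. We write $\MI$ for the maximal ideal and $\MR=\sum t_i\partial_{t_i}$. Derivations of $S$ are continuous and $\Lambda$-linear. Formulae are written for even derivations, and extend to odd ones by the Koszul rule. A \emph{T-structure} over $S$ is a free $S[[u]]$-module of finite rank with a flat connection along $S$, with at most a simple pole at $u=0$.

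\subsection{Deformations of a pointed category}
Let $CC^*(\MC)$ be the dg Lie algebra of normalised Hochschild cochains. It is graded so that the $A_\infty$-structure $\m$ is odd, and has differential $\delta=[\m,-]$. Taking components of length zero defines a subcomplex $\g=\g(\MC,\LL)$ by the exact sequence
\begin{equation}\label{eq:g}
0\to\g\to CC^*(\MC)\to\bigoplus_i\hom(L_i,L_i)/\Lambda\bfe_{L_i}\to0.
\end{equation}
Normalised cochains vanish on units. So the bracket of two elements of $\g$ has no length zero component at $L_i$, and $\g$ is a dg Lie subalgebra.

\begin{defi}
A \emph{deformation} over $S$ is an odd element $\al\in\g\hat\otimes\MI$ with $[\m+\al,\m+\al]=0$. Even elements $\xi\in\g\hat\otimes\MI$ act by the \emph{gauge equivalences} $\m+\al\mapsto e^{\operatorname{ad}\xi}(\m+\al)$. The Kodaira-Spencer map sends $\partial_{t_j}$ to $[\partial_{t_j}\al|_{t=0}]\in H^*(\g)$. We call $\al$ \emph{versal} if this map is an isomorphism.
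\end{defi}

In a deformation, $L_i$ has curvature $c_i\bfe_{L_i}$ for some $c_i\in S$. Gauge equivalences do not change $c_i$. The next lemma is standard.

\begin{nlemma}\label{lem:versal}
Let $\al'$ be a versal deformation over $S'$. Every deformation $\al$ over $S$ is gauge equivalent to $\psi(\al')$ for a local homomorphism $\psi:S'\to S$. If $\al$ is versal, then $\psi$ is an isomorphism.
\end{nlemma}
\begin{proof}
Start with $\psi(t'_j)=0$, and suppose that $\al\equiv\psi(\al')$ modulo $\MI^k$. The difference modulo $\MI^{k+1}$ is $\delta$-closed. It therefore equals $\sum_jf_j\,\partial_{t'_j}\al'|_{t'=0}+\delta\xi$ with $f_j\in\MI^k$ and $\xi\in\g\hat\otimes\MI^k$. Add $f_j$ to $\psi(t'_j)$, and act on $\al$ by $\xi$. The two deformations now agree modulo $\MI^{k+1}$, and the process converges. The differential of $\psi$ intertwines the Kodaira-Spencer maps, which gives the last claim.
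\end{proof}

\subsection{The relative Getzler-Gauss-Manin connection}
Fix a deformation, and in this subsection write $\m$ for the deformed structure. Let $CC_*(\MC)$ be the normalised Hochschild chains. We recall Getzler's operators on $CC_*(\MC)[[t]][[u]]$ from \cite{Ge}; see also \cite[Section 3.7]{She}. A cochain $\phi$ has a Lie derivative $\ML_\phi$ and a contraction $\iota_\phi$. With a suitable choice of signs they satisfy the following.
\begin{enumerate}
\item[(G1)] $\phi\mapsto\ML_\phi$ is a Lie algebra action which commutes with Connes' operator $B$. The cyclic differential is $d=\ML_\m+uB$.
\item[(G2)] $[d,\iota_\phi]+\iota_{[\m,\phi]}=u\ML_\phi$.
\item[(G3)] The operators $\nabla_v=v+u^{-1}\iota_{v(\m)}$ commute with $d$. For commuting derivations $v,v'$ we have $[\nabla_v,\nabla_{v'}]=u^{-2}[d,\sigma]$, for an explicit operator $\sigma$ depending on $\m$, $v(\m)$ and $v'(\m)$ \cite[Theorem 3.3]{Ge}.
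\end{enumerate}
All these operators are given by universal formulae, in which one composes $\m$ with the given cochains and inserts units. The identities are formal consequences of $[\m,\m]=0$ and strict unitality, and allow curvature; compare \cite{OS,GS}.

At $t=0$ there are two more directions. To define $\nabla_\vartheta$, extend $\vartheta$ to the morphism spaces so that it kills the units, and use the formula in (G3). The canonical $u$-connection \cite{KKP,Hug1} is
\[
\nabla_{\partial_u}=\partial_u+\frac{\Gamma}{2u}-\frac{\iota_{\m'}}{2u^2},\qquad\m'=\sum_k(2-k)\m_k,
\]
where $\Gamma$ is minus the length operator.

Set $C=CC_*(\MC)/\bigoplus_i\Lambda\bfe_{L_i}$.

\begin{nlemma}\label{lem:descend}
For cochains in $\g$, the operators above descend to $C[[t]][[u]]$.
\end{nlemma}
\begin{proof}
Apply one of the universal formulae to the length zero chain $\bfe_{L_i}$. The length zero components of $\m$ and of the cochains are multiples of $\bfe_{L_i}$. By strict unitality and normalisation, so is every further composition. The result is thus a combination of chains $\bfe_{L_i}[\bfe_{L_i}|\dots|\bfe_{L_i}]$. These vanish unless they have length zero.
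\end{proof}

\begin{defi}
The \emph{relative cyclic homology} $HC^-_*(\al)$ is the homology of $(C[[t]][[u]],d)$. For $S=\Lambda$ we denote it by $HC^-_*(\MC,\LL)$.
\end{defi}

In \cite[Section 2]{Hug2} one takes the cone of the inclusion of $\Lambda[[u]]\bfe_L$ instead of the quotient, and the connection on the cone is diagonal. The projection from the cone to the quotient is a quasi-isomorphism which commutes with the connections, so the two definitions agree. There is a long exact sequence with terms $\Lambda[[u]]^r$, $HC^-_*(\MC)$ and $HC^-_*(\MC,\LL)$.

From now on, assume that $HC^-_*(\MC,\LL)$ is free of finite rank. Two extensions of $\vartheta$ differ by a cochain $\xi\in\g$ of length one. By (G2) the resulting connections differ by $u^{-1}[d,\iota_\xi]$, so they agree on homology.

\begin{nlemma}\label{lem:free}
$HC^-_*(\al)$ is a T-structure over $S$ which reduces to $HC^-_*(\MC,\LL)$ at $t=0$. The action of $u\nabla_v$ on $HC^-_*(\al)/(u,\MI)$ vanishes if the Kodaira-Spencer class of $v$ vanishes.
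\end{nlemma}
\begin{proof}
Let $H$ be the homology of $C$ for the undeformed Hochschild differential. The homological perturbation lemma gives a deformation retraction of $(C[[t]][[u]],d)$ onto a complex $(H[[t]][[u]],D)$, with $D\equiv0$ modulo $(u,\MI)$. If $D|_{t=0}$ were non-zero, its leading term in $u$ would produce $u$-torsion in $HC^-_*(\MC,\LL)$. So $D|_{t=0}=0$, and $H$ is finite-dimensional.

The chain map $u\nabla_\MR$ transfers to an operator $u\MR+\theta$ which commutes with $D$. Here $\theta$ is $S[[u]]$-linear and vanishes at $t=0$. If $D\neq0$, let $D_k$ be its part of lowest degree $k\geq1$ in $t$. The commutation relation gives $kuD_k=0$, a contradiction. Hence $HC^-_*(\al)=H[[t]][[u]]$ is free, and the connection is flat by (G3).

Finally, $u\nabla_v$ acts on $H$ by the reduction of $\iota_{v(\al)}$ modulo $(u,\MI)$. By (G2) this is zero if $v(\al)|_{t=0}$ is exact.
\end{proof}

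\begin{nlemma}\label{lem:gauge}
Gauge equivalent deformations have isomorphic T-structures, by an isomorphism which is the identity at $t=0$.
\end{nlemma}
\begin{proof}
Introduce an even variable $z$. Put $\m^z=e^{z\operatorname{ad}\xi}\m$ and $g_z=e^{z\ML_\xi}$. The Taylor coefficients of these in $t$ are polynomial in $z$. By (G1), $g_z$ intertwines the differentials $d^0$ and $d^z$. Since $\partial_z\m^z=-[\m^z,\xi]$, (G2) gives
\[
\nabla^z_{\partial_z}=\partial_z-\ML_\xi+u^{-1}[d^z,\iota_\xi].
\]
Let $v$ be a derivation of $S$. By (G3) for the pair $(\partial_z,v)$,
\[
[\partial_z-\ML_\xi,\nabla^z_v]=\big[d^z,\;u^{-2}\sigma-u^{-1}[\iota_\xi,\nabla^z_v]\big].
\]
Conjugating by $g_z$, we find $\partial_z(g_z^{-1}\nabla^z_vg_z)=u^{-2}[d^0,h_z]$. By Lemma \ref{lem:descend}, $h_z$ is an operator on $C[[t]][[u]]$. Integrating over $0\leq z\leq1$ shows that $u^2(g_1^{-1}\nabla^1_vg_1-\nabla^0_v)$ is null-homotopic. The homology has no $u$-torsion, so $g_1$ respects the connections.
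\end{proof}

\subsection{Morita invariance}
An \emph{elementary equivalence} $(\MA,\LL)\to(\MB,\LL')$ is a strictly unital $A_\infty$-functor $F$, together with isomorphisms $F(L_i)\cong L'_i$ in cohomology. We require $F$ to preserve the summands indexed by $w$, to be cohomologically full and faithful, and to have split-generating image. A \emph{Morita equivalence} of pointed categories is a finite zigzag of elementary ones.

\begin{nprop}\label{prop:morita}
A Morita equivalence induces:
\begin{enumerate}
\item an isomorphism $\Phi$ of the TE-structures on relative cyclic homology, compatible with the long exact sequences;
\item bijections between gauge classes of deformations, which are natural in $S$ and preserve versality and the curvatures $c_i$;
\item for corresponding deformations, an isomorphism of T-structures which reduces to $\Phi$ at $t=0$.
\end{enumerate}
\end{nprop}
\begin{proof}
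We first reduce to strict functors, using a gluing construction as in \cite{Kel}. Glue $\MA$ to $\MB$ along the bimodule $\hom_\MB(F-,-)$. For each object $Y$ of $\MA$ choose a closed morphism $F(Y)\to Z_Y$ which is invertible in cohomology. Take the given one, with $Z_{L_i}=L'_i$, for the marked objects, and the unit otherwise. Let $\MT$ be the category of the cones of these morphisms, viewed as twisted complexes over the glued category. Its morphism spaces are
\[
\hom_\MA(Y,Y')\oplus\hom_\MB(FY,Z_{Y'})[-1]\oplus\hom_\MB(Z_Y,Z_{Y'}),
\]
and it is pointed by the cones attached to the $L_i$. The middle summand is an ideal. So the projections to the outer summands define strict unital functors $\MT\to\MA$ and $\MT\to\MB$. They are surjective on morphism spaces. Their kernels are cones of quasi-isomorphisms, hence acyclic. Both are therefore elementary equivalences, and they map marked objects to marked objects.

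Let $P:\MT\to\MB$ be one of them; the other is treated in the same way. Extend $\vartheta$ to $\MT$ as a direct sum. Then $P$ commutes with $d$, $\nabla_\vartheta$ and $\nabla_{\partial_u}$ on the chain level. It is a quasi-isomorphism on the complexes $C$, by Morita invariance of Hochschild homology and the five lemma. It is then one on $C[[u]]$, by completeness. This proves (1).

Let $\mathfrak h$ be the complex of normalised cochains on $\MT$ with coefficients in $\MB$, whose length zero components at the marked objects are multiples of the units. There are maps
\[
\g(\MT)\xrightarrow{\;P_*\;}\mathfrak h\xleftarrow{\;P^*\;}\g(\MB).
\]
Without the condition at the marked objects both are quasi-isomorphisms, by Morita invariance of Hochschild cohomology. The same holds with the condition, by \eqref{eq:g} and the five lemma. The map $P_*$ is also surjective. Hence the fibre product $\g(P)$ maps quasi-isomorphically to both $\g(\MT)$ and $\g(\MB)$. It is a dg Lie subalgebra of their product. A quasi-isomorphism of dg Lie algebras induces a bijection on gauge classes of Maurer-Cartan elements over $S$ \cite{GM,DR}. This proves (2).

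A Maurer-Cartan element of $\g(P)$ is a pair of deformations for which $P$ is still a strict functor. So $P$ commutes with $d$ and $\nabla_v$ on $C[[t]][[u]]$, and is a quasi-isomorphism by completeness. With Lemma \ref{lem:gauge}, this proves (3).
\end{proof}

\section{Frames of TE-structures}\label{sec:frames}
\subsection{A rigidity result}
\begin{nlemma}\label{lem:lefschetz}
Let $(V,N)$ and $(V',N')$ satisfy condition (3) of Definition \ref{def:frame}. If $\phi:V\to V'$ has degree $-2j<0$ and $N'\phi=\phi N$, then $\phi=0$.
\end{nlemma}
\begin{proof}
For $k\geq-1$, the map $N^{k+2}:V^{-k-2}\to V^{k+2}$ is bijective unless $k=-1$. This gives
\[
V^{-k}=NV^{-k-2}\oplus\ker(N^{k+1}|_{V^{-k}})\quad(k\geq0),\qquad V^1=N^2V^{-3}\oplus\ker(N|_{V^1}),
\]
and $V^k=N^kV^{-k}$ for $k\geq2$. So it suffices to show that $\phi$ kills the displayed kernels.

If $x\in V^{-k}$ and $N^{k+1}x=0$, then $\phi(x)$ has degree $-k-2j$ and is killed by $N'^{k+1}$. But $N'^{k+2j}$ is injective in that degree, so $\phi(x)=0$. If $x\in V^1$ and $Nx=0$, then $\phi(x)$ has degree $1-2j$ and is killed by $N'$. But $N'^{2j-1}$ is injective in that degree, so again $\phi(x)=0$.
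\end{proof}

\begin{nthm}\label{thm:rigid}
Let $\Phi:\E\to\E'$ be a morphism of TE-structures with frames $V$ and $V'$. Suppose that both frames are triangular, or that $\Phi(V)$ consists of bounded sections. Then $\Phi$ restricts to a $\CC$-linear map $V\to V'$ of degree zero.
\end{nthm}
\begin{proof}
Let $M=\Hom(V,V')$. For $\phi\in M$ put $\MA\phi=A'\phi-\phi A$ and $\mathcal K\phi=K'\phi-\phi K$. Then $\Phi\in M\otimes\Lambda[[u]]$ satisfies
\begin{equation}\label{eq:flat}
\vartheta\Phi+u^{-1}\MA\Phi=0,\qquad(u\partial_u+\tfrac12\deg)\Phi+u^{-1}\mathcal K\Phi=0.
\end{equation}

\emph{Step 1: in the triangular case $\Phi$ is bounded.} There is a filtration $M=M_0\supset\dots\supset M_s=0$ by complex subspaces with $\MA M_i\subset M_{i+1}\otimes\Lambda_0$. Write $\Phi=\sum_ju^j\Phi_j$, so that
\[
\vartheta\Phi_j=-\MA\Phi_{j+1}.
\]
Suppose that no $\Phi_j$ contains negative powers of $q$ modulo $M_i$. This is vacuous for $i=0$. Modulo $M_{i+1}$, the right hand side depends only on $\Phi_{j+1}$ modulo $M_i$, and so contains no negative powers. Since $\vartheta q^\lambda=\lambda q^\lambda$, neither does $\Phi_j$ modulo $M_{i+1}$. By induction, $\Phi\in M\otimes\Lambda_0[[u]]$.

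\emph{Step 2: there are no negative powers of $q$.} In both cases we can now write $\Phi=\sum_\lambda q^\lambda\Phi^{(\lambda)}$, with $\Phi^{(\lambda)}\in M[[u]]$ and $\lambda$ bounded below. Write $\MA=\MA_0+\sum_{g\geq\varepsilon}q^g\MA_g$ with $\varepsilon>0$. The first equation of \eqref{eq:flat} reads
\begin{equation}\label{eq:recursion}
(\lambda+u^{-1}\MA_0)\Phi^{(\lambda)}=-u^{-1}\sum_{g\geq\varepsilon}\MA_g\Phi^{(\lambda-g)},
\end{equation}
and the sum is finite. The operator $\MA_0$ is nilpotent. For $\lambda\neq0$, the operator on the left therefore has an inverse which is polynomial in $u^{-1}$. Induction on $\lambda$, in steps of size $\varepsilon$, gives $\Phi^{(\lambda)}=0$ for all $\lambda<0$.

\emph{Step 3: the constant term lies in $M$.} Write $\Phi^{(0)}=\sum u^j\phi_{j,a}$, where $\phi_{j,a}\in M$ has degree $a$. The constant term of the second equation of \eqref{eq:flat} is
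\[
(j+\tfrac a2)\,\phi_{j,a}=-\mathcal K|_{q=0}\,\phi_{j+1,a-2}.
\]
If $2j+a\neq0$ we can iterate this until the degree leaves the range of $M$. So $\phi_{j,a}=0$ unless $a=-2j$. By \eqref{eq:recursion} with $\lambda=0$, each $\phi_{j,-2j}$ intertwines $N$ and $N'$. Lemma \ref{lem:lefschetz} now gives $\Phi^{(0)}=\phi_{0,0}$.

\emph{Step 4: there are no positive powers of $q$.} Let $\lambda>0$, and suppose that $\Phi^{(\lambda')}=0$ for $0<\lambda'\leq\lambda-\varepsilon$. The right hand side of \eqref{eq:recursion} then lies in $u^{-1}M$. Hence $\Phi^{(\lambda)}\in u^{-1}M[u^{-1}]\cap M[[u]]=0$. By induction, $\Phi=\phi_{0,0}$.
\end{proof}

\subsection{The potentials}
Let $\E$ have a frame $V$. Let $\N_0\in\End(V)\otimes\Lambda_0$ be the unique element without constant term such that $\vartheta\N_0=A-N$. We write $d_S$ for the de Rham differential of $S$.

\begin{nprop}\label{prop:extend}
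Let $\E_S$ be a T-structure over $S$ which reduces to $\E$ at $t=0$. There is a unique trivialisation $\E_S\cong V\otimes S[[u]]$ extending the frame in which
\[
\nabla=d_S+u^{-1}d_S\N,\qquad\N\in\End(V)\otimes S,\qquad\N|_{t=0}=\N_0.
\]
Moreover $d_S\N\wedge d_S\N=0$.
\end{nprop}
\begin{proof}
Choose any trivialisation extending the frame. By flatness there is a fundamental solution $G\in\End(V)\otimes\Lambda((u))[[t]]$ with $G|_{t=0}=1$. Order by order in $t$, factor it as $G=G_+G_-$. Here $G_\pm|_{t=0}=1$, the factor $G_+$ has no negative powers of $u$, and $G_--1$ has only negative powers.

Change the trivialisation by $G_+$. The new connection matrix still has at most a simple pole. It also equals $-d_SG_-\cdot G_-^{-1}$, which has only negative powers of $u$. So it is $u^{-1}\Theta$, with $\Theta$ independent of $u$. Flatness gives $d_S\Theta=0$ and $\Theta\wedge\Theta=0$, and we take $\N$ to be the primitive of $\Theta$ with initial value $\N_0$.

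Two such trivialisations differ by a matrix $T$ over $S[[u]]$ with $T|_{t=0}=1$ and
\[
\MR T=u^{-1}\big(T\,\MR(\N)-\MR(\N')\,T\big).
\]
If $T\neq1$, the part of $T-1$ of lowest degree in $t$ is a multiple of $u^{-1}$ by a matrix independent of $u$. This is impossible.
\end{proof}

\begin{defi}\label{def:potentials}
Let $V$ be a frame of $HC^-_*(\MC,\LL)^\vee$ and let $\one\in V$ be homogeneous. For a deformation $\al$, let $\N_\al$ be given by Proposition \ref{prop:extend}, applied to $HC^-_*(\al)^\vee$. Put $\tau_\al=\N_\al\one$. Define $\Psi_\al$ by
\begin{equation}\label{eq:psi}
d_S\Psi_\al=\N_\al\,d_S\tau_\al,\qquad\vartheta(\Psi_\al|_{t=0})=\N_0A\one,
\end{equation}
and the condition that $\Psi_\al|_{t=0}$ has no constant term.
\end{defi}

The first equation is solvable because $d_S\N\wedge d_S\N=0$. The second is solvable because $\N_0A\one$ contains only positive powers of $q$.

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
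For (1), apply Theorem \ref{thm:rigid} to the identity map. Part (2) follows from Lemma \ref{lem:free} and Proposition \ref{prop:extend}.

For (3), let $\psi:S'\to S$ be a local homomorphism. The natural map from the pullback of $HC^-_*(\al)$ to $HC^-_*(\psi(\al))$ respects connections, by the chain rule. It is an isomorphism, since both modules are free and it is the identity at $t=0$. The uniqueness in Proposition \ref{prop:extend} gives $\N_{\psi(\al)}=\psi(\N_\al)$, and so the same holds for $\tau$ and $\Psi$. Gauge and Morita invariance follow from the same uniqueness, by Lemma \ref{lem:gauge} and Proposition \ref{prop:morita}. In the Morita case $V$ and $\one$ are transported by $\Phi$. By (1), a triangular frame is necessarily carried to the triangular frame of the other category.
\end{proof}

\section{The relative quantum TE-structure}\label{sec:setup}
\subsection{Technical setup}
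A \emph{brane} is a closed, connected, oriented, relatively spin Lagrangian with a $\CC^*$-local system and a weak bounding cochain. All branes have the same background class. We use the $\q$-operations of \cite{ST1,ST3}, constructed in general in \cite{HH}, with the sign conventions of \cite{ST3}. A disk of class $\beta$ is weighted by $q^{\omega(\beta)}$ times the holonomy of its boundary.

A \emph{bounding pair} $(\ga,b)$ over $S$ consists of an even closed form $\ga$ on $X$ and odd forms $b_i$ on $L_i$, with coefficients in $\Lambda_0[[t]]$. We require that $\ga|_{t=0}=0$, that $b_i|_{t=0}$ is the given bounding cochain, and that
\[
\q^{b_i,\ga}_{0,0}=c_i\cdot1\quad\text{for some }c_i\in S.
\]
Superscripts indicate, as usual, that $b_i$ and $\ga$ are inserted in all possible ways. We will use the degree, energy zero, fundamental class and divisor properties of the $\q$-operations. We also use the top degree property, which gives
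\begin{equation}\label{eq:top}
\int_{L_i}\q^{b_i,\ga}_{0,0}=\pm\int_{L_i}\ga,\qquad\int_{L_i}\q^{b_i}_{0,1}(\eta)=\pm\int_{L_i}\eta,\qquad\int_{L_i}\q^{b_i}_{1,0}(x)=0.
\end{equation}
The middle expression is the integral of the length zero component of $\CO(\eta)$.

Elements of the cone of $\big(\pm\int_{L_i}\big)_i:A^*(X)\to\CC^r[-n]$ are written $(\eta,\xi)$. Let $V=V(X,\LL)$ be its cohomology, graded by cohomological degree minus $n$. Let $y:\CC^r\to V^1$ be the natural map and $W$ its image. There is an exact sequence
\begin{equation}\label{eq:V}
0\to W\to V\to H^*(X;\CC)\to\CC^r.
\end{equation}
Put $\one=[(1,0)]$, which spans the lowest degree part $V^{-n}$. With $\epsilon=(-1)^{n+1}$, the relative potential and the tensor potential of \cite{ST3} are
\begin{align*}
\Psi(\ga,b)&=\big[\big(\q^\ga_{\emptyset,0},\;(\epsilon\,\q^{b_i,\ga}_{-1,0})_i\big)\big]\in V\otimes S,\\
\N(\ga,b)[(\eta,\xi)]&=\big[\big(\q^\ga_{\emptyset,1}(\eta),\;(\epsilon\,\q^{b_i,\ga}_{-1,1}(\eta)-c_i\xi_i)_i\big)\big].
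\end{align*}
These are the definitions for one brane, applied to each $L_i$.

\subsection{The Gromov-Witten frame}
The relative quantum connection along $S$ is $\nabla=d_S+u^{-1}d_S\N(\ga,b)$. The other sign convention in \cite{Hug2} amounts to replacing $u$ by $-u$, which affects none of our arguments.

At $t=0$ the relative quantum TE-structure \cite[Sections 4 and 6]{Hug2} has the form \eqref{eq:frame}. Here
\[
A=N+\vartheta\N(\ga,b)|_{t=0},\qquad N(\eta,\xi)=(\omega\wedge\eta,0),
\]
and $K$ is, up to sign, relative quantum multiplication by the Euler vector field. Both $\N(\ga,b)$ and $\Psi(\ga,b)$ contain only positive powers of $q$ at $t=0$. In particular $\N(\ga,b)|_{t=0}=\N_0$.

\begin{nlemma}\label{lem:gwframe}
$V$ is a frame. It is triangular if the canonical class of $X$ is nef and the branes have curvature zero.
\end{nlemma}
\begin{proof}
The matrices $A$ and $K$ have coefficients in $\Lambda_0$. Their constant terms come from curves of energy zero, and so have degree $2$ by the degree property. By \eqref{eq:V}, the map $V^k\to H^{n+k}(X)$ is an isomorphism for $k\neq0,1$. By hard Lefschetz, the composition $V^{-k}\xrightarrow{N^k}V^k\to H^{n+k}(X)$ is an isomorphism for $k\geq1$. This gives condition (3).

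If the curvatures vanish at $t=0$, then $A$ kills $W$. On $V/W\subset H^*(X)$ it acts as small quantum multiplication by $\omega$. The contribution of a sphere class $\beta$ has degree $2-2c_1(\beta)$. Closed invariants can be computed using the integrable complex structure, for which $c_1(\beta)\leq0$ on every holomorphic curve. So $A$ strictly increases the degree filtration of $V/W$, and is strictly triangular.
\end{proof}

\begin{nlemma}\label{lem:gwpsi}
The element $\tau(\ga,b):=\N(\ga,b)\one$ equals $[(\ga,(\pm\int_{L_i}b_i)_i)]$. The relative potential satisfies
\[
\MR\Psi=\N\,\MR\tau,\qquad\vartheta(\Psi|_{t=0})=\N_0A\one.
\]
\end{nlemma}
\begin{proof}
We omit the index $i$. The fundamental class property gives $\q^\ga_{\emptyset,1}(1)=\ga$ and $\q^{b,\ga}_{-1,1}(1)=-\langle1,b\rangle_L$. Hence $\tau=[(\ga,-\epsilon\langle1,b\rangle_L)]$. By cyclic symmetry and the equation $\q^{b,\ga}_{0,0}=c\cdot1$,
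\[
\MR\,\q^{b,\ga}_{-1,0}=\q^{b,\ga}_{-1,1}(\MR\ga)+c\,\langle1,\MR b\rangle_L,\qquad\MR\,\q^\ga_{\emptyset,0}=\q^\ga_{\emptyset,1}(\MR\ga).
\]
This is the first identity. At $t=0$, the divisor property gives the same two formulae with $\vartheta$ in place of $\MR$ and $\omega$ in place of $\MR\ga$. Thus $\vartheta\Psi=\N_0(N\one+\vartheta\tau)=\N_0A\one$.
\end{proof}

\section{Open Gromov-Witten invariants from the Fukaya category}\label{sec:ogw}
\subsection{The relative potential}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Assumptions \ref{ass} and the five lemma, $\OC^-_\LL$ is an isomorphism at $t=0$. So $HC^-_*(Fuk(X),\LL)$ is free of finite rank, and its dual is the relative quantum TE-structure. By Lemma \ref{lem:gwframe} and Theorem \ref{thm:algebra}, $V(X,\LL)$ is its unique triangular frame.

The map $y$ is dual to the connecting map $HC^-_*(Fuk(X),\LL)\to\Lambda[[u]]^r$. The vector $\one$ is the only element of the line $V^{-n}$ whose image in $HH_*(Fuk(X))^\vee$ is the Calabi-Yau structure. Thus $V$, $N$, $y$ and $\one$ are all determined by the categorical data.

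Now take a bounding pair over $S$. By Lemma \ref{lem:free} and Nakayama's lemma, $\OC^-_\LL$ is an isomorphism over $S$. Its dual is a trivialisation of $HC^-_*(\al(\ga,b))^\vee$ which extends the frame, and in which $\nabla=d_S+u^{-1}d_S\N(\ga,b)$. The uniqueness in Proposition \ref{prop:extend} gives $\N_{\al(\ga,b)}=\N(\ga,b)$, and hence $\tau_{\al(\ga,b)}=\tau(\ga,b)$. By \eqref{eq:psi} and Lemma \ref{lem:gwpsi}, the two versions of $\Psi$ have the same value at $t=0$ and the same derivative along $\MR$. So they are equal.
\end{proof}

\subsection{Rational homology spheres}
Suppose that each $L_i$ is a rational homology sphere, and that its bounding cochain has integral zero. The latter holds for the point-like cochains of \cite{ST2} when all their parameters are set to zero. It implies $\tau|_{t=0}=0$.

\begin{nlemma}\label{lem:geomversal}
There is a bounding pair over the formal neighbourhood of $0$ in $V$ for which $\tau(\ga,b)$ is the tautological element. The deformation $\al(\ga,b)$ is versal.
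\end{nlemma}
\begin{proof}
Let $Q_i$ be the complex of forms on $L_i$ with coefficients in $\Lambda_0$, modulo constants, with differential $\q^{b_i}_{1,0}$. By \eqref{eq:top}, integration is a chain map $Q_i\to\Lambda_0$. It is a quasi-isomorphism at $q=0$, because $L_i$ is a rational homology sphere. By the $q$-adic perturbation lemma it is a quasi-isomorphism over $\Lambda_0$, and so also over $\Lambda$.

Choose cocycles representing a homogeneous basis of $V$, and form the tautological cocycle $(\ga,\xi)$. Then $\int_{L_i}\ga=0$. As in \cite{ST2}, we solve for $b_i$ order by order in $t$. The obstruction at each order is a cocycle in $Q_i$. Its integral vanishes by \eqref{eq:top}, so it is exact. Adding a cocycle of $Q_i$ to the solution, we can give $\int_{L_i}b_i$ any value at that order. By Lemma \ref{lem:gwpsi} we can therefore arrange that $\tau(\ga,b)=[(\ga,\xi)]$.

Next consider the long exact sequence of \eqref{eq:g}. Using $\CO$ and \eqref{eq:top}, the map $HH^*(Fuk(X))\to\bigoplus_iH^*(Q_i\otimes\Lambda)$ becomes the integration map $H^*(X;\Lambda)\to\Lambda^r$, up to sign. Comparing with \eqref{eq:V} gives $\dim_\Lambda H^*(\g)=\dim_\CC V$. It remains to show that the Kodaira-Spencer map is injective. Suppose that it kills $v\in V\otimes\Lambda$. Then $\partial_v\N_\al|_{t=0}=0$ by Lemma \ref{lem:free}. Applying this operator to $\one$ gives $v=\partial_v\tau|_{t=0}=0$.
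\end{proof}

\begin{nprop}\label{prop:universal}
Let $\al$ be a versal deformation of any pointed category which is Morita equivalent to $(Fuk(X),\LL)$. Then $\tau_\al$ is a system of coordinates on the base of $\al$. Write
\[
\Psi_\al=\Psi^{\mathrm{univ}}(\tau_\al),\qquad c_i=c_i^{\mathrm{univ}}(\tau_\al).
\]
Then every bounding pair has relative potential $\Psi^{\mathrm{univ}}(\tau(\ga,b))$ and curvatures $c_i^{\mathrm{univ}}(\tau(\ga,b))$.
\end{nprop}
\begin{proof}
By Proposition \ref{prop:morita} and Theorem \ref{thm:algebra}, we may assume that $\al$ is a deformation of $(Fuk(X),\LL)$ itself. For any bounding pair, Lemma \ref{lem:versal} gives a homomorphism $\psi$ such that $\al(\ga,b)$ is gauge equivalent to $\psi(\al)$. By Theorems \ref{thm:algebra} and \ref{thm:main},
\[
\tau(\ga,b)=\psi(\tau_\al),\qquad\Psi(\ga,b)=\psi(\Psi_\al),
\]
and the curvatures correspond in the same way. For the pair of Lemma \ref{lem:geomversal}, $\psi$ is an isomorphism and $\tau(\ga,b)$ is a coordinate system. So $\tau_\al$ is one as well. The remaining claims follow from the displayed equations.
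\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Versal deformations exist by Lemma \ref{lem:geomversal}. By Proposition \ref{prop:universal}, the functions $\Psi^{\mathrm{univ}}$ and $c_i^{\mathrm{univ}}$ on $V$ are determined by the categorical data. By hard Lefschetz, $V^1=NV^{-1}\oplus W$. Let $P:V\to W$ be the projection which kills $NV^{-1}$ and all $V^k$ with $k\neq1$. It too is determined by the categorical data.

The invariants of \cite{ST3} are defined using a point-like bounding pair $(\ga,b)$. Here $[\ga]$ is the tautological element of $\widehat H^*(X,L)=H^*(\ker\int_L)$, and $\int_Lb=s$ is one further variable.

Suppose first that $[L]=0$. Then $V=\widehat H^*(X,L)$ and $W=\CC\,y(1)$. By definition, the $\overline{OGW}_{\beta,k}$ are the Taylor coefficients of $P\Psi(\ga,b)$, and we have
\[
P\Psi(\ga,b)=P\,\Psi^{\mathrm{univ}}\big([\ga]\pm s\,y(1)\big).
\]
Our $P$ corresponds to the canonical bounding chain of \cite[Section 6.3]{Hug2}. The invariants for any other bounding chain are obtained by applying the corresponding projection to the same function.

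Suppose now that $[L]\neq0$. The invariants are defined when $k\geq1$ or $\partial\beta\neq0$. The group $G=H_1(L;\ZZ)$ is finite; let $\widehat G$ be its group of characters. Weighting the coefficient of each class $\beta$ in $b$ by $\chi(\partial\beta)$ gives a bounding cochain $b_\chi$ for $L^\chi$. In this case $W$ is the quotient of $\CC^{\widehat G}$ by the diagonal, and $P[(\eta,\xi)]$ is the class of $\xi$. Also $\ker P=\widehat H^*(X,L)$, and the pair $(\ga,(b_\chi)_\chi)$ has $\tau=[\ga]\in\ker P$.

Let $\Omega_a$ be the part of $\epsilon\,\q^{b,\ga}_{-1,0}$ coming from the classes with $\partial\beta=a$. For $a\neq0$ it is the generating function of the invariants with boundary class $a$. We have
\[
P\,\Psi^{\mathrm{univ}}([\ga])=\Big(\sum_{a\in G}\chi(a)\,\Omega_a\Big)_{\chi\in\widehat G}\quad\text{modulo the diagonal}.
\]
The diagonal accounts exactly for the term $a=0$. Fourier inversion therefore recovers $\Omega_a$ for every $a\neq0$. The invariants with $k\geq1$ are the Taylor coefficients of the curvature, since the $s$-derivative of $\q^{b,\ga}_{-1,0}$ is $c\,\langle1,\partial_sb\rangle_L=\pm c$. They are thus given by $c^{\mathrm{univ}}$.

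So far the classes $\beta$ of a given area have been summed together. Only finitely many of them contribute to a given coefficient. As $n\geq2$ and $H^1(L;\CC)=0$, we have $\widehat H^2(X,L)=H^2(X,L;\CC)$. By the divisor axiom, $j$ further insertions of a class $D$ from this group multiply the term of $\beta\neq0$ by $(\int_\beta D)^j$. Varying $D$ and $j$ separates the classes $\beta$ modulo torsion.
\end{proof}

\subsection{Beyond nef canonical class}
\begin{proof}[Proof of Theorem \ref{thm:fano}]
(1) The minimal Maslov number of $\RR P^3$ is $4$. For degree reasons, $b=0$ is a bounding cochain for both $L^+$ and $L^-$, with curvature $0$. Since $0$ is not an eigenvalue of quantum multiplication by $c_1(\CC P^3)$, both are zero objects; compare \cite[Section 1]{Hug2}. They are therefore isomorphic. So the identity functor is an equivalence of pointed categories, and it preserves the Calabi-Yau structure.

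Let $\beta$ be the class of half a real line. It generates $H_2(\CC P^3,\RR P^3)$, and $\partial\beta\neq0$. A point outside $\RR P^3$ lies on exactly one real line, and on exactly one half of it. Hence
\[
\overline{OGW}_{\beta,0}(\mathrm{pt})=\pm\chi(\partial\beta),
\]
with a sign which does not depend on the local system $\chi$. The values for $L^+$ and $L^-$ are non-zero and opposite. This cannot be repaired by a different identification of the inputs. Indeed $V$ is spanned by $y(1)$ and the $N^k\one$, so its only automorphism preserving $N$, $y$ and $\one$ is the identity.

(2) By Lemma \ref{lem:gwframe}, $V(X,\LL)$ is a frame for every K\"ahler manifold. By Theorem \ref{thm:algebra}(1), it is determined by its bounded sections. In the proofs of Theorems \ref{thm:main} and \ref{thm:spheres}, the conditions on the canonical class and the curvatures were used only to single out this frame. The rest of those proofs applies unchanged.
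\end{proof}

\end{document}
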